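\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tight List Decoding Bounds for Codes with Noiseless Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A feedback code lets the sender see each received symbol before choosing the next one. Gupta and Zhang proved that binary feedback codes with lists of size $\ell$ cannot correct a $\frac12-\frac1{2^{\ell+2}-2}$ fraction of adversarial errors. This bound was known to be tight only for $\ell\le2$.

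We show that it is tight for every $\ell$, which proves their conjecture that the list decoding radius approaches $\frac12$ exponentially fast. We then determine the optimal rate of binary feedback codes for every list size and every error fraction, extending the Berlekamp--Zigangirov theorem from $\ell=1$ to all $\ell$. The same method gives the optimal rate for ternary codes with any list size, and for unique decoding over any alphabet.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Suppose that Alice sends a message $x\in\{0,1\}^k$ to Bob using $n$ bits, of which an adversary may flip up to $rn$, and that she is shown each bit Bob receives before she chooses the next one. This is Berlekamp's model of error-correcting codes with feedback~\cite{Ber64}. He showed that feedback raises the unique decoding radius from $\frac14$ to $\frac13$. His results, completed by Zigangirov~\cite{Zig76}, also give the best possible rate $k/n$ for every $r$.

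Now allow Bob to output $\ell$ candidates, one of which must be $x$. We call a scheme with this guarantee an $(\ell,r)$-list feedback code. Without feedback, lists of size $\ell$ allow a radius of $\frac12-\Theta(\ell^{-1/2})$~\cite{Bli86}. The question with feedback was raised by Shayevitz~\cite{Sha09}. Gupta and Zhang~\cite{GZ25} proved that there is no $(\ell,r_\ell)$-list feedback code, where
\[
 r_\ell:=\frac12-\frac1{2^{\ell+2}-2}=\frac{2^\ell-1}{2^{\ell+1}-1}.
\]
They also showed that the code of Spencer and Winkler~\cite{SW92} attains the radius $r_2=\frac37$, but does not attain $r_3=\frac7{15}$. They conjectured that the true radius approaches $\frac12$ exponentially fast in $\ell$, and noted that even an asymptotic separation from codes without feedback was open.

In this paper we find the radius for every $\ell$, and the best rate at every error fraction below it.

\subsection{Results And Further Discussion}

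Our first result is that the upper bound of~\cite{GZ25} is always tight.

\begin{theorem}\label{thm:radius}
For every positive integer $\ell$ and every $0<\eps<r_\ell$, there is an $(\ell,r_\ell-\eps)$-list feedback code with $n=\lceil k/(2\eps^2)\rceil$. Hence the $\ell$-list decoding radius of binary feedback codes is exactly $\frac12-\frac1{2^{\ell+2}-2}$.
\end{theorem}

In particular, a list of size $\log_2(1/\eps)+O(1)$ is necessary and sufficient to correct a $\frac12-\eps$ fraction of errors. Without feedback the list size is $\Theta(\eps^{-2})$.

We next ask for the optimal rate. Let $C_{q,\ell}(r)$ be the capacity, that is, the best asymptotic rate of $(\ell,r)$-list feedback codes over an alphabet of size $q$. Let
\[
 H_q(r)=r\log_q(q-1)-r\log_qr-(1-r)\log_q(1-r).
\]
Given $0<\bar r<1-\frac1q$, let $\lambda>1$ be the unique solution of $\frac{\lambda+q-1}{q}=\lambda^{1-\bar r}$, and put $r_0=\frac{q-1}{\lambda+q-1}$. For $0<r<1$, define
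\begin{equation}\label{eq:F}
 F_{q,\bar r}(r)=
 \begin{cases}
  1-H_q(r) & r\le r_0,\\
  (\bar r-r)\log_q\lambda & r_0\le r\le\bar r,\\
  0 & r\ge\bar r.
 \end{cases}
\end{equation}
This curve follows the Hamming bound up to $r_0$, and then follows the tangent line that meets the axis at $\bar r$.

\begin{theorem}\label{thm:capacity}
For every positive integer $\ell$ and every $0<r<1$, we have $C_{2,\ell}(r)=F_{2,r_\ell}(r)$.
\end{theorem}

For $\ell=1$ we get $\lambda=\big(\frac{1+\sqrt5}2\big)^3$ and $r_0=\frac{3-\sqrt5}4$, which is the Berlekamp--Zigangirov theorem. Our proof does not use that theorem. For $\ell=2$ and $\ell=3$ we get $r_0\approx0.359$ and $r_0\approx0.434$, and a Taylor expansion gives $\frac12-r_0\sim2^{-\ell-1}$ for large $\ell$. So for each $r<\frac12$, a fixed list size $\log_2\frac1{1-2r}+O(1)$ already gives capacity $1-H_2(r)$. Without feedback, no fixed list size does~\cite{Bli86}.

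The method also applies to larger alphabets. For $q\ge2$, put $g=\lceil q/2\rceil$ and
\begin{equation}\label{eq:tau}
 \tau_j=
 \begin{cases}
  j & 0\le j\le g,\\
  q-\lfloor q/2\rfloor\,(1-1/q)^{j-g} & j\ge g.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:qary}
Let $q\ge2$ and $\ell\ge1$, and set
\[
 r^-=1-\frac1{\tau_{\ell+1}},\qquad r^+=1-\frac1{q-(1-1/q)^\ell}.
\]
\begin{enumerate}
\item If $q\le3$ or $\ell\le\lceil q/2\rceil$, then the $q$-ary $\ell$-list decoding radius is $r^-$, and $C_{q,\ell}=F_{q,r^-}$.
\item In all cases the radius lies in $[r^-,r^+]$, and $F_{q,r^-}\le C_{q,\ell}\le F_{q,r^+}$. In particular, the radius is $1-\frac1q-\Theta_q\big((1-\frac1q)^\ell\big)$.
\end{enumerate}
\end{theorem}

This is new even for unique decoding. For $\ell=1$ and $q\ge3$ we have $r^-=\frac12$, $\lambda=(q-1)^2$ and $r_0=\frac1q$. Therefore
\[
 C_{q,1}(r)=1-H_q(r)\qquad\text{for all }0<r\le\tfrac1q .
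\]
This matches the upper bound of Ahlswede, Deppe and Lebedev~\cite{ADL06} throughout the range that they left open.

We do not determine the exact radius when $q\ge4$ and $\ell>\lceil q/2\rceil$. We also do not address the running time of our codes.

\subsection{Related Works}

\subsubsection{Error Correcting Codes with Feedback}

The closest earlier work is~\cite{GZ25}. The attack in Lemma~\ref{lem:attack} is theirs, and their proof for $\ell=2$ already tracks a weighted sum over the four most likely messages. Shayevitz~\cite{Sha09} generalized Berlekamp's bounds to lists. As explained in~\cite{GZ25}, his upper bounds on the radius cover only strategies with a certain translation property.

For unique decoding with $q\ge3$, the rubber method of~\cite{ADL06} attains capacity for $r\ge\frac1q$, and at countably many smaller values of $r$. Lebedev~\cite{Leb16} improved the rate between those values. Ruzomberka, Jang, Love and Poor~\cite{RJLP23} showed that the Hamming bound is attained for all sufficiently small $r$. The full curve is listed as unknown in~\cite{JMZBJ25}.

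\paragraph{Adaptive Search with Lies.}
A feedback code is the same thing as a questioning strategy in the R\'enyi--Ulam game, surveyed in~\cite{Pel02}. In that language, Theorem~\ref{thm:capacity} gives the asymptotic number of yes/no questions needed to narrow $2^k$ possibilities down to $\ell$ when a fraction $r$ of the answers may be false.

\paragraph{Limited Feedback.}
Our codes use feedback after every symbol. Codes that use much less of it are studied in~\cite{GGZ23,RJLP23,BEKSZ25}.

\subsubsection{List Decoding}

List decoding goes back to Elias~\cite{Eli57} and Wozencraft~\cite{Woz58}. Joshi, McMorrow, Zhang, Budkuley and Jaggi~\cite{JMZBJ25} use feedback to reach rate $1-H_q(r)-\eps$ in polynomial time, with lists of size $\exp(O(\eps^{-3/2}\log^2(1/\eps)))$. Their aim is efficiency, while ours is the exact tradeoff at a fixed list size.

\subsubsection{Techniques}

Our construction combines several classical tools. Exponential weights are standard in liar games and online learning~\cite{LW94}. Smoothing a function by infimal convolution is standard in the theory of Hamilton--Jacobi equations~\cite{LL86}, and steering by a nearby auxiliary position is an idea from differential games~\cite{KS88}. We partition messages by Graham's list scheduling rule~\cite{Gra66}. Our upper bound on the rate runs a random phase followed by a targeted one, as in the ``babble-and-push'' attack~\cite{DJLS13}.

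\section{Definitions}\label{sec:defs}

\begin{definition}[List Feedback Code]
An $(\ell,r)$-list feedback code over an alphabet of size $q$ consists of a deterministic protocol of length $n=n(k)$ for each $k$. Alice holds $x\in\{0,1\}^k$. Her $t$'th symbol is a function of $x$ and of the $t-1$ symbols that Bob has received so far. Bob outputs at most $\ell$ messages, and these must include $x$ whenever at most $rn$ symbols were changed.
\end{definition}

The alphabet is binary unless we say otherwise. The \emph{$\ell$-list decoding radius} is the supremum of those $r$ for which such a code exists.

\paragraph{The Coin Game Reformulation.}
Following~\cite{SW92,GZ25}, we represent each message by a coin. It will be convenient to count a coin's agreements with the received word, where those papers count its disagreements.

\begin{definition}[$(\ell,r;K,n)$-Coin Game]
There are $K$ coins, each with an initial \emph{score} of $0$. In each of $n$ rounds, Bob partitions the coins into $q$ possibly empty sets $S_1,\dots,S_q$. Eve then picks one set, and every coin in it gains one point. Eve wins if at least $\ell+1$ coins finish with score at least $(1-r)n$. Otherwise Bob wins.
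\end{definition}

The set $S_v$ consists of the messages for which Alice would next send $v$, and Eve's pick is the symbol that Bob receives. A message is consistent with at most $rn$ errors exactly when its final score is at least $(1-r)n$. So protocols for $K$ messages correspond to winning strategies for Bob.

Let $K^*(n)$ be the largest $K$ for which Bob wins, and define
\[
 C_{q,\ell}(r)=\limsup_{n\to\infty}\frac{\log_qK^*(n)}n .
\]
All of our lower bounds on $C_{q,\ell}$ hold for the $\liminf$ as well.

\paragraph{Notation.}
\begin{itemize}
\item We write $L=\ell+1$. We assume $K\ge L$, since otherwise Bob wins trivially.
\item The vector of current scores is $a\in\R^K$.
\item The entries of $z\in\R^K$ in decreasing order are $z_{(1)}\ge\dots\ge z_{(K)}$. Bob wins if and only if $a_{(L)}<(1-r)n$ at the end.
\item For a set $S$ of coins, $\one_S$ is its indicator vector and $p(S)=\sum_{x\in S}p_x$. The all-ones vector is $\one$.
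\end{itemize}

\paragraph{The Curve $F_{q,\bar r}$.}
Let $\Lambda(\eta)=\ln\frac{e^\eta+q-1}q$. This function is strictly convex and vanishes at $0$, and $\Lambda(\eta)/\eta$ increases from $\frac1q$ to $1$ on $(0,\infty)$. The number $\lambda$ in~\eqref{eq:F} is therefore well defined by $\Lambda(\ln\lambda)=(1-\bar r)\ln\lambda$. Direct substitution gives
\begin{equation}\label{eq:legendre}
 \eta(1-u)-\Lambda(\eta)=(1-H_q(u))\ln q\qquad\text{when }u=\frac{q-1}{e^\eta+q-1}.
\end{equation}
At $\eta=\ln\lambda$ this reads
\begin{equation}\label{eq:tangent}
 1-H_q(r_0)=(\bar r-r_0)\log_q\lambda .
\end{equation}
The left side is positive because $r_0<1-\frac1q$, so $r_0<\bar r$.

\section{Upper Bound}\label{sec:upper}

We first recall how Eve plays against a bounded number of coins. We then turn any such strategy into a bound on the rate.

\subsection{Attacking a Few Coins}

\begin{definition}
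Eve has an \emph{attack of cost $\tau$} if there is a number $M$ with the following property. For every integer $D\ge0$ and any $M$ coins, she can raise the scores of $L$ of these coins by at least $D$ each, within $\tau D$ rounds.
\end{definition}

During an attack, the \emph{deficit} of a coin is $D$ minus the number of points it has gained since the attack began. The next lemma restates the strategy of Gupta and Zhang. We include a short proof for completeness.

\begin{lemma}[\cite{GZ25}]\label{lem:attack}
For $q=2$, Eve has an attack of cost $2-2^{-\ell}=1/(1-r_\ell)$.
\end{lemma}

\begin{proof}
Eve goes through stages $j=L,L-1,\dots,1$. In stage $j$ she tracks $2^j-1$ coins with nonnegative deficits. Let $U$ be $2^{1-j}$ times the sum of these deficits. Initially $U=(2-2^{-\ell})D$.

While all tracked deficits are positive, she picks a set containing at least $2^{j-1}$ tracked coins. This lowers $U$ by at least $1$. When a tracked coin has deficit $0$, she sets it aside. If $j>1$, she enters stage $j-1$ with the half of the other $2^j-2$ coins that have the smaller deficits. This does not increase $U$.

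Since $U\ge0$ throughout, she sets aside $L$ coins within $(2-2^{-\ell})D$ rounds.
\end{proof}

\subsection{From Attacks to Rate Bounds}

When there are many coins, Eve begins by playing at random, which leaves some of them well above the average score. She then attacks those coins.

\begin{theorem}\label{thm:upper}
Suppose that Eve has an attack of cost $\tau\in(1,q)$, and let $\bar r=1-1/\tau$. Then the $\ell$-list decoding radius is at most $\bar r$, and $C_{q,\ell}\le F_{q,\bar r}$.
\end{theorem}

\begin{proof}
Let $r>\bar r$. There is an $n_0$ such that $\tau\lceil(1-r)n\rceil\le n$ for all $n\ge n_0$. For these $n$, the attack wins whenever $K\ge M$. For $n<n_0$ and $K>\ell q^{n_0}$, Eve can keep $L$ coins at a perfect score by always picking the set with the most such coins. So for large $K$ she wins for every $n$, and the radius is at most $\bar r$.

For the rate, fix Bob's strategy and $u\in(0,1)$. If Eve plays uniformly at random for $m$ rounds, then each score has distribution $\mathrm{Bin}(m,1/q)$. By Stirling's formula, a given coin has score at least $(1-u)m$ with probability at least $q^{-m(1-H_q(u))-o(m)}$. Thus some sequence of $m$ picks leaves at least
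\begin{equation}\label{eq:volume}
 K\cdot q^{-m(1-H_q(u))-o(m)}
\end{equation}
coins with score at least $(1-u)m$. Taking $m=n$ and $u=r$ gives $C_{q,\ell}(r)\le1-H_q(r)$. This handles $r\le r_0$.

For $r_0<r<\bar r$, write $r=\gamma r_0+(1-\gamma)\bar r$, and fix $\gamma'\in(\gamma,1)$. Apply~\eqref{eq:volume} with $m=\lceil\gamma'n\rceil$ and $u=r_0$. If it yields at least $M$ coins, Eve attacks them with $D=\lfloor(n-m)/\tau\rfloor$. Then $L$ coins finish with score at least
\[
 (1-r_0)m+(1-\bar r)(n-m)-1\ \ge\ (1-r)n+(\gamma'-\gamma)(\bar r-r_0)n-1,
\]
so she wins when $n$ is large. Hence $C_{q,\ell}(r)\le\gamma'(1-H_q(r_0))$. Letting $\gamma'\to\gamma$ and using~\eqref{eq:tangent} gives $C_{q,\ell}(r)\le(\bar r-r)\log_q\lambda$.

The case $r\ge\bar r$ follows because $C_{q,\ell}$ is nonincreasing.
\end{proof}

\section{Optimal $\ell$-List Feedback Codes}\label{sec:radius}

In this section we prove Theorem~\ref{thm:radius}. Let us first describe the idea. Bob tries to control the quantity
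\[
 a_{(1)}+2a_{(2)}+4a_{(3)}+\dots+2^\ell a_{(\ell+1)} .
\]
Each weight is one more than the sum of the weights before it. So Bob can split the coins into two sets whose weights differ by $1$, and if there were never any ties the quantity would grow by at most $2^\ell$ per round. The weights sum to $2^{\ell+1}-1$, so this would give $a_{(\ell+1)}\le\frac{2^\ell}{2^{\ell+1}-1}n=(1-r_\ell)n$, as required.

The difficulty is that many coins can be tied or nearly tied, and the weight must then be shared among them. An ordinary averaging of the weights could destroy the doubling pattern. Instead, we take the weights from the solution of a minimization problem, whose optimality conditions preserve just enough of the pattern.

\subsection{The Potential Function}\label{sec:potential}

Fix a \emph{weight vector} $w=(w_1,\dots,w_L)$, with positive entries summing to $1$. Set $w_i=0$ for $i>L$, and define
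\[
 V(z)=\sum_{i=1}^Lw_iz_{(i)}\qquad(z\in\R^K).
\]
The function $V$ is continuous. It satisfies $V(z)\ge z_{(L)}$ and $V(z+\theta\one)=V(z)+\theta$ for all $\theta\in\R$.

\begin{definition}\label{def:compatible}
Given $z\in\R^K$, let $A_x=\{y:z_y>z_x\}$ be the set of coins strictly ahead of $x$. A vector $p\in(0,\infty)^K$ is \emph{compatible with $z$} if $\sum_xp_x=1$ and, for every coin $x$,
\[
 p_x\le w_{|A_x|+1}\qquad\text{and}\qquad p(A_x)=w_1+\dots+w_{|A_x|}.
\]
The weight vector $w$ is \emph{$\rho$-splitting} if, whenever $p$ is compatible with some $z$, the coins can be partitioned into $q$ sets with $p(S_v)\le\rho$ for every $v$.
\end{definition}

Let $f:\R\to(0,\infty)$ be continuously differentiable, with $f'>0$ and $f(u)/u\to\infty$ as $u\to\infty$. Bob's potential is
\begin{equation}\label{eq:Phi}
 \Phi(a)=\inf_{z\in\R^K}\Big\{V(z)+\sum_xf(a_x-z_x)\Big\}.
\end{equation}

\begin{lemma}\label{lem:potential}
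For every $a\in\R^K$ the following hold.
\begin{enumerate}
\item The infimum in~\eqref{eq:Phi} is attained. If $z$ is a minimizer, then the vector with entries $p_x=f'(a_x-z_x)$ is compatible with $z$.
\item If $B\in\R$ and $f(u)\ge u-B$ for all $u$, then $a_{(L)}\le\Phi(a)+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objective in~\eqref{eq:Phi} is continuous, and it is at least
\[
 w_1\big(z_{(1)}-z_{(K)}\big)+\big[z_{(K)}+f(a_{(K)}-z_{(K)})\big].
\]
The bracket is bounded below and tends to $+\infty$ as $|z_{(K)}|\to\infty$. So the sublevel sets of the objective are compact, and a minimizer $z$ exists.

Replacing $z$ by $z+h\one_S$ changes $\sum_xf(a_x-z_x)$ by $-h\,p(S)+o(h)$ as $h\to0$. The objective cannot decrease. We use this for three choices of $S$.
\begin{itemize}
\item Let $S$ be the set of all coins. Then $V$ changes by $h$, for either sign of $h$. Hence $\sum_xp_x=1$.
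\item Let $S=A_x$. These coins are strictly ahead of all the others. So for small $h$ of either sign, $V$ changes by $h(w_1+\dots+w_{|A_x|})$. Hence $p(A_x)=w_1+\dots+w_{|A_x|}$.
\item Let $S=\{x\}$ and let $h>0$ be small. The sorted vector changes only in entry $|A_x|+1$, so $V$ changes by $hw_{|A_x|+1}$. Hence $p_x\le w_{|A_x|+1}$.
\end{itemize}

For the second part, let $u=\max_x(a_x-z_x)$. Since $f$ is positive,
\[
 a_{(L)}\le z_{(L)}+u\le V(z)+f(u)+B\le\Phi(a)+B.\qedhere
\]
\end{proof}

\subsection{Splitting the Coins}

\begin{lemma}\label{lem:split}
Let $q=2$ and $W=2^{\ell+1}-1$. The weight vector $w_i=2^{i-1}/W$ is $(1-r_\ell)$-splitting.
\end{lemma}

\begin{proof}
Let $p$ be compatible with $z$. For every $j\ge0$ we have $w_{j+1}\le\frac1W+w_1+\dots+w_j$. Therefore every coin $x$ satisfies
\begin{equation}\label{eq:chain}
 p_x\le\frac1W+p(A_x).
\end{equation}
Go through the coins in nondecreasing order of $z_x$, and put each into the set that currently has the smaller $p$-mass. When $x$ is reached, no coin of $A_x$ has been placed. So the coins already placed have mass at most $1-p_x-p(A_x)$. After receiving $x$, the lighter set has mass at most
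\[
 p_x+\frac{1-p_x-p(A_x)}2=\frac12+\frac{p_x-p(A_x)}2\le\frac12+\frac1{2W}=1-r_\ell,
\]
by~\eqref{eq:chain}. Thus neither set ever has mass above $1-r_\ell$.
\end{proof}

\subsection{The $(\ell,r_\ell-\eps)$-List Decodability of the Code}

\begin{framed}
\noindent\textbf{Protocol 1: The Doubling Weights Coin Game.}
Let $w$ be as in Lemma~\ref{lem:split}, let $\eta=4\eps$, and let $f(u)=e^{\eta u}/\eta$. In each round, with current scores $a$, Bob does the following.
\begin{enumerate}
\item He takes a minimizer $z$ of~\eqref{eq:Phi} and sets $p_x=e^{\eta(a_x-z_x)}$.
\item He partitions the coins into two sets, each of $p$-mass at most $1-r_\ell$.
\end{enumerate}
\end{framed}

The second step is possible by Lemmas~\ref{lem:potential} and~\ref{lem:split}.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Write $\rho=1-r_\ell$, and define $\theta$ by $e^{\eta\theta}=1+\rho(e^\eta-1)$. Hoeffding's lemma gives $\theta\le\rho+\eta/8=\rho+\eps/2$.

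Consider one round. Since $\sum_xp_x=1$, we have $\Phi(a)=V(z)+1/\eta$. Suppose that Eve picks $S$. Using the point $z+\theta\one$ in~\eqref{eq:Phi},
\[
 \Phi(a+\one_S)\le V(z)+\theta+\frac{e^{-\eta\theta}}\eta\big(1+p(S)(e^\eta-1)\big)
 \le V(z)+\theta+\frac1\eta=\Phi(a)+\theta .
\]
At the start of the game, the point $z=\frac{\ln K}\eta\one$ shows that $\Phi(0)\le(\ln K+1)/\eta$. Also $f(u)\ge u+1/\eta$, so Lemma~\ref{lem:potential} applies with $B=-1/\eta$. With $K=2^k$ and $n\ge k/(2\eps^2)$, the final scores therefore satisfy
\[
 a_{(L)}\le\frac{\ln K}\eta+\theta n\le\frac{k\ln2}{4\eps}+\Big(\rho+\frac\eps2\Big)n<(\rho+\eps)n .
\]
So Bob wins the game with $r=r_\ell-\eps$. The matching upper bound on the radius is Lemma~\ref{lem:attack} together with Theorem~\ref{thm:upper}.
\end{proof}

\section{Achieving the Optimal Rate}\label{sec:rate}

The analysis above pays for two things in every round: the imbalance of the partition, and the curvature of the exponential. To reach capacity we must pay only the larger of these two costs. We do this for an arbitrary alphabet size $q$.

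\begin{theorem}\label{thm:max}
Suppose that some weight vector is $\rho$-splitting. Let $\eta>0$ and $c=\max\{\rho,\Lambda(\eta)/\eta\}$. For all $K\ge L$ and $n\ge1$, Bob can ensure that after $n$ rounds
\[
 a_{(L)}\le\frac{\ln K}\eta+cn+\Big(1+\frac{e^\eta-1}\eta+\frac1{\eta^2}\Big)n^{2/3}.
\]
\end{theorem}

The idea is that the two costs come from different coins. Imbalance is caused by coins with large $p_x$. There are few of these, so we can afford to make $f$ almost linear for them. Exponential growth of $f$ is needed only for coins with small $p_x$, and these can be divided among the sets in almost any proportion. Bob uses them to fill the room that the large coins leave.

\subsection{Some Useful Inequalities}

Let $\sigma=n^{-1/3}$ and $\delta=n^{-2/3}$. In this section we use the potential~\eqref{eq:Phi} with a $\rho$-splitting weight vector and with
\[
 f(u)=\frac\delta{\eta^2}\cdot
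 \begin{cases}
  e^{\eta u} & u\le0,\\
  1+\eta u+\eta^2u^2/2 & u\ge0.
 \end{cases}
\]
This function meets the requirements of Section~\ref{sec:potential}.

\begin{claim}\label{clm:f}
For all $u,s\in\R$,
\begin{align}
 f(u+s)-f(u)&\le f'(u)\,s+\delta s^2/2,\label{eq:heavy}\\
 f(u+s)-f(u)&\le f'(u)\,(e^{\eta s}-1)/\eta,\label{eq:light}\\
 f(u)&\ge u-1/(2\delta).\label{eq:below}
\end{align}
\end{claim}

\begin{proof}
The function $f$ is twice continuously differentiable, with $f''\le\delta$ and $f''\le\eta f'$. The first bound gives~\eqref{eq:heavy}.

The second bound says that $(\ln f')'\le\eta$. Hence $f'(u+t)\le f'(u)e^{\eta t}$ for $t\ge0$, and the reverse inequality holds for $t\le0$. Integrating from $0$ to $s$ gives~\eqref{eq:light} for either sign of $s$.

Inequality~\eqref{eq:below} is trivial for $u\le0$. For $u\ge0$ we have $f(u)\ge\delta u^2/2\ge u-1/(2\delta)$.
\end{proof}

\subsection{Bob's Strategy}

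\begin{framed}
\noindent\textbf{Protocol 2: The Heavy and Light Coin Game.}
In each round, with current scores $a$, Bob does the following.
\begin{enumerate}
\item He takes a minimizer $z$ of~\eqref{eq:Phi} and sets $p_x=f'(a_x-z_x)$. A coin is \emph{heavy} if $p_x>\sigma$, and \emph{light} otherwise. Let $\mu$ be the total $p$-mass of the light coins.
\item He partitions all the coins into $q$ sets of $p$-mass at most $\rho$, and then removes the light coins. Let $h_v$ be the mass remaining in set $v$.
\item For each $v$, he sets
\[
 \theta_v=\min\Big\{1,\frac{c-h_v}\mu\Big\},\qquad
 \mu_v=\mu\cdot\frac{e^{\eta\theta_v}-1}{e^\eta-1}.
\]
If $\mu=0$, he sets $\theta_v=\mu_v=0$ instead.
\item He puts the light coins back one at a time. Each goes into a set $v$ whose light coins so far have mass less than $\mu_v$. The resulting sets are $S_1,\dots,S_q$.
\end{enumerate}
\end{framed}

The second step is possible by Lemma~\ref{lem:potential} and the splitting property. Since $h_v\le\rho\le c$, we have
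\begin{equation}\label{eq:theta}
 0\le\theta_v\le1\qquad\text{and}\qquad h_v+\mu\theta_v\le c.
\end{equation}

\begin{claim}\label{clm:room}
The fourth step can always be completed. Afterwards, the light coins in $S_v$ have mass at most $\mu_v+\sigma$.
\end{claim}

\begin{proof}
We may assume that $\mu>0$. We first show that $\sum_v\mu_v\ge\mu$. This is clear if some $\theta_v$ equals $1$. Otherwise, since $\sum_vh_v=1-\mu$ and $c\ge\Lambda(\eta)/\eta>\frac1q$,
\[
 \frac1q\sum_v\theta_v=\frac{c-(1-\mu)/q}\mu\ge\frac{c-(1-\mu)c}\mu=c .
\]
By convexity of the exponential,
\[
 \sum_v\big(e^{\eta\theta_v}-1\big)\ge q\big(e^{\eta c}-1\big)\ge q\big(e^{\Lambda(\eta)}-1\big)=e^\eta-1,
\]
and again $\sum_v\mu_v\ge\mu$.

While some light coin is unplaced, the light mass already placed is less than $\mu$. So some set $v$ has light mass less than $\mu_v$. Adding one light coin to it leaves that mass at most $\mu_v+\sigma$.
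\end{proof}

\subsection{Analysis of Bob's Strategy}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Suppose that Eve picks $S_v$. Write $u_x=a_x-z_x$ and $s_x=\one_{S_v}(x)-\theta_v\in[-1,1]$. Using the point $z+\theta_v\one$ in~\eqref{eq:Phi},
\[
 \Phi(a+\one_{S_v})-\Phi(a)\le\theta_v+\sum_x\big(f(u_x+s_x)-f(u_x)\big).
\]
There are at most $1/\sigma$ heavy coins. By~\eqref{eq:heavy}, their contribution to the sum is at most
\[
 h_v-\theta_v(1-\mu)+\frac\delta{2\sigma}.
\]
By~\eqref{eq:light} and Claim~\ref{clm:room}, the contribution of the light coins is at most
\[
 \frac1\eta\Big[e^{-\eta\theta_v}\big(\mu+(e^\eta-1)(\mu_v+\sigma)\big)-\mu\Big]
 =e^{-\eta\theta_v}\cdot\frac{e^\eta-1}\eta\,\sigma\le\frac{e^\eta-1}\eta\,\sigma ,
\]
where we used $\mu+(e^\eta-1)\mu_v=\mu e^{\eta\theta_v}$. Adding these bounds and applying~\eqref{eq:theta},
\[
 \Phi(a+\one_{S_v})-\Phi(a)\le h_v+\mu\theta_v+\frac\delta{2\sigma}+\frac{e^\eta-1}\eta\,\sigma
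 \le c+\Big(\frac12+\frac{e^\eta-1}\eta\Big)n^{-1/3}.
\]

At the start of the game, the point $z=\frac{\ln K}\eta\one$ shows that $\Phi(0)\le\frac{\ln K}\eta+\frac\delta{\eta^2}$. At the end, Lemma~\ref{lem:potential} and~\eqref{eq:below} give $a_{(L)}\le\Phi(a)+\frac12n^{2/3}$. Summing over the $n$ rounds completes the proof.
\end{proof}

\subsection{Conclude Theorem~\ref{thm:capacity}}

\begin{corollary}\label{cor:lower}
Suppose that some weight vector is $\rho$-splitting, where $\frac1q<\rho<1$. Let $\bar r=1-\rho$. Then for every $0<r<1$,
\[
 \liminf_{n\to\infty}\frac{\log_qK^*(n)}n\ge F_{q,\bar r}(r).
\]
In particular, the $\ell$-list decoding radius is at least $\bar r$.
\end{corollary}

\begin{proof}
We may assume that $r<\bar r$. For $\eta\ge\ln\lambda$ we have $\Lambda(\eta)/\eta\ge\rho$. So by Theorem~\ref{thm:max}, Bob wins whenever
\[
 \ln K<\big(\eta(1-r)-\Lambda(\eta)\big)n-O_\eta(n^{2/3}).
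\]
If $r\le r_0$, choose $\eta$ so that $r=\frac{q-1}{e^\eta+q-1}$. Then $\eta\ge\ln\lambda$, and by~\eqref{eq:legendre} the coefficient of $n$ is $(1-H_q(r))\ln q$. If $r>r_0$, choose $\eta=\ln\lambda$. The coefficient is then $(\bar r-r)\ln\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Lemma~\ref{lem:split} and Corollary~\ref{cor:lower} give $C_{2,\ell}\ge F_{2,r_\ell}$. Lemma~\ref{lem:attack} and Theorem~\ref{thm:upper} give the reverse inequality.
\end{proof}

\section{Larger Alphabets}\label{sec:qary}

Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower} hold for every $q$. To prove Theorem~\ref{thm:qary}, it remains to find weights for Bob and attacks for Eve.

Recall $g=\lceil q/2\rceil$ and the sequence~\eqref{eq:tau}, and put $b_j=\tau_j-\tau_{j-1}$. Then $1<\tau_L<q$, and
\begin{equation}\label{eq:b}
 b_j=1\quad(1\le j\le g),\qquad
 b_j=1-\frac{\tau_{j-1}}q=\frac{\lfloor q/2\rfloor}q\Big(1-\frac1q\Big)^{j-g-1}\quad(j>g).
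\end{equation}

\subsection{Bob's Weights}

\begin{lemma}\label{lem:qsplit}
The weight vector $w_i=b_{L+1-i}/\tau_L$ is $(1/\tau_L)$-splitting.
\end{lemma}

\begin{proof}
Let $p$ be compatible with $z$. Call $\tau_Lp_x$ the \emph{size} of coin $x$, and call $L-|A_x|$ its \emph{level}. Since $p_x>0$, every level lies in $\{1,\dots,L\}$. We must form $q$ sets, each of total size at most $1$.

Suppose that $x$ has level $j$. The coins of level at most $j$ are exactly those outside $A_x$. By compatibility, their total size is $\tau_j$, and the size of $x$ is at most $b_j$.

First consider the coins of level at most $g$. Each has size at most $1$, and their total size is at most $g\le\frac{q+1}2$. Start with each in its own group, and merge two groups whenever their combined size is at most $1$. At the end, any two groups have combined size greater than $1$. If there were at least $q+1$ groups, the total size would exceed $\frac{q+1}2$. So these coins fit into $q$ sets.

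Now add the remaining coins in nondecreasing order of level, each to the set that currently has the smallest total size. Suppose that we add a coin of level $j>g$ and size $s\le b_j$. The coins already placed have total size at most $\tau_j-s$. So the receiving set ends up with size at most
\[
 \frac{\tau_j-s}q+s\le\frac{\tau_j-b_j}q+b_j=\frac{\tau_{j-1}}q+b_j=1,
\]
by~\eqref{eq:b}.
\end{proof}

\subsection{Eve's Attacks}

We generalize Lemma~\ref{lem:attack} by allowing the tracked coin with the smallest deficit to count for less than the others.

\begin{lemma}\label{lem:qattack}
For $1\le j\le L$, let $m_j$ be a positive integer, let $0<\beta_j\le\alpha_j$, and put $T_j=\beta_j+(m_j-1)\alpha_j$. Suppose that
\begin{enumerate}
\item[(i)] $\beta_j+(\lceil m_j/q\rceil-1)\alpha_j\ge1$ for all $j$;
\item[(ii)] $\alpha_j\le\beta_{j-1}$ and $(m_j-1)\alpha_j\ge T_{j-1}$ for all $j\ge2$.
\end{enumerate}
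Then Eve has an attack of cost $T_L$.
\end{lemma}

\begin{proof}
Eve goes through stages $j=L,\dots,1$. In stage $j$ she tracks $m_j$ coins, whose deficits in sorted order are $0\le d_1\le\dots\le d_{m_j}$. Let
\[
 U=\beta_jd_1+\alpha_j\sum_{i=2}^{m_j}d_i=\alpha_j\sum_{i=1}^{m_j}d_i-(\alpha_j-\beta_j)d_1 .
\]
Initially $U=T_LD$.

While $d_1>0$, she picks a set containing at least $\lceil m_j/q\rceil$ tracked coins. The sum of the deficits falls by at least $\lceil m_j/q\rceil$, and the smallest deficit falls by at most $1$. By (i), $U$ falls by at least $1$.

When $d_1=0$, she sets that coin aside. If $j\ge2$, she enters stage $j-1$ with the coins numbered $2,\dots,m+1$, where $m=m_{j-1}$. These coins exist, because (ii) gives $(m_j-1)\alpha_j\ge T_{j-1}\ge m\alpha_j$. The new value of $U$ is $\sum_{i=2}^{m+1}\gamma_id_i$, with coefficients $\gamma_i\ge\beta_{j-1}\ge\alpha_j$ that sum to $T_{j-1}$. Moreover,
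\[
 \sum_{i=2}^{m+1}(\gamma_i-\alpha_j)d_i
 \le(T_{j-1}-m\alpha_j)\,d_{m+1}
 \le(m_j-1-m)\,\alpha_j\,d_{m+1}
 \le\alpha_j\sum_{i=m+2}^{m_j}d_i .
\]
So changing stage does not increase $U$. Since $U\ge0$ throughout, she sets aside $L$ coins within $T_LD$ rounds.
\end{proof}

\subsection{Conclude Theorem~\ref{thm:qary}}

\begin{proof}[Proof of Theorem~\ref{thm:qary}]
The lower bounds on the radius and on the capacity follow from Lemma~\ref{lem:qsplit} and Corollary~\ref{cor:lower}. By Theorem~\ref{thm:upper}, it suffices to give an attack of cost $\tau_L$ for the first part, and an attack of cost at most $q-(1-1/q)^\ell$ for the second.

\medskip\noindent\emph{First part.}
For $j\le g$, take $m_j=j$ and $\alpha_j=\beta_j=1$. The conditions of Lemma~\ref{lem:qattack} hold for these $j$, and $T_j=\tau_j$. For $j>g$ we have $b_j\le\frac12$, and we take
\[
 s_j=\lfloor1/b_j\rfloor\ge2,\qquad m_j=q(s_j-1)+1,\qquad
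 \beta_j=b_j,\qquad \alpha_j=\frac{1-b_j}{s_j-1}.
\]
Then $\beta_j\le\alpha_j$ because $s_jb_j\le1$, and (i) holds with equality. By~\eqref{eq:b}, we have $(m_j-1)\alpha_j=q(1-b_j)=\tau_{j-1}$. Hence $T_j=\tau_j$, and the second inequality in (ii) holds with equality.

It remains to check that $\alpha_j\le\beta_{j-1}$. For $j=g+1$ this is clear, since $\beta_g=1$. The case $j\ge g+2$ arises only if $\ell>g$, and then $q\le3$ by assumption. In that case~\eqref{eq:b} gives $b_j\le1/q$, so $s_j\ge q$, and
\[
 \frac{\alpha_j}{b_j}=\frac{1/b_j-1}{s_j-1}<\frac{s_j}{s_j-1}\le\frac q{q-1}=\frac{\beta_{j-1}}{b_j}.
\]
So Eve has an attack of cost $\tau_L$.

\medskip\noindent\emph{Second part.}
Now let $s_1=1$ and $s_j=\big\lceil\frac q{q-1}s_{j-1}\big\rceil$. Take $m_j=q(s_j-1)+1$ and $\alpha_j=\beta_j=1/s_j$, so that $T_j=q-\frac{q-1}{s_j}$. Condition (i) holds with equality. Condition (ii) holds because $s_j\ge s_{j-1}$ and
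\[
 (m_j-1)\alpha_j=q-\frac q{s_j}\ge q-\frac{q-1}{s_{j-1}}=T_{j-1}.
\]
Finally, $s_j\le\frac{qs_{j-1}+q-2}{q-1}$, which rearranges to $s_j+q-2\le\frac q{q-1}(s_{j-1}+q-2)$. Therefore $s_L\le(q-1)\big(\frac q{q-1}\big)^\ell$, and $T_L\le q-(1-1/q)^\ell$.
\end{proof}

\end{document}
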